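\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{rems}[equation]{Remarks}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\DeclareMathOperator{\cent}{Cent}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
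\DeclareMathOperator{\Id}{id}

\begin{document}

\title[Short proofs of two centroid theorems]{SHORT PROOFS OF THE CENTROID
THEOREMS FOR EXTENDED AFFINE AND ROOT GRADED LIE ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two elementary lemmas on centroids and deduce from them the
Benkart--Neher descriptions of the centroid of an extended affine Lie
algebra, of its core, and of a Lie algebra graded by a finite root system.
\end{abstract}

\maketitle

\section{Introduction}

The centroid $\cent(\LL)$ of a Lie algebra $\LL$ consists of the linear maps
$\chi:\LL\to\LL$ that commute with $\ad\LL$. Equivalently,
$\chi[x,y]=[x,\chi y]=[\chi x,y]$ for all $x,y\in\LL$. Centroids enter the
classification of extended affine Lie algebras (EALAs), where they supply the
derivations that are adjoined to the core (see \cite{N2} or
\cite[Sec.~2]{CNPY}).

The main result of Benkart and Neher \cite{BN} has two parts. First, the core
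of a tame EALA is central, that is, its centroid consists of scalars, and this
determines the centroid of the whole EALA \cite[Cor.~4.13]{BN}. Second, the
centroid of a Lie algebra graded by a finite reduced root system, or by BC$_r$
with $r\ge3$, is an explicit subalgebra of the centre of its coordinate algebra
\cite[Thms.~5.15 and 5.18]{BN}. The proofs in \cite{BN} are the only ones we
know of. The first part is deduced there from the structure theorem for EALAs
and a computation of the centroids of Lie tori and their central extensions.
The second is obtained by examining the multiplication tables product by
product, using explicit formulas for the inner derivations of the coordinate
algebras.

We prove both parts (Theorems \ref{eala} and \ref{rg}), each from one short
lemma. For EALAs, the invariant form forces the centroid of the core to commute
with the action of the \emph{whole} algebra. It therefore preserves root
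spaces, and the theorem follows from the axioms, with no structure theory. For
root graded Lie algebras, one use of the Jacobi identity shows that the
centroid condition need only be tested on the nontrivial modules for the
grading subalgebra. Inner derivations then play no role, and the reduced and
nonreduced cases can be treated together. Apart from textbook representation
theory, we quote only the description of the bracket by a coordinate algebra,
which is needed to state Theorem \ref{rg}.

All algebras are over a field $\F$ of characteristic $0$.

\section{Two general results on centroids}

\subsection{Perfect ideals and invariant forms}

\begin{lem}\label{form}
Let $\EE$ be a Lie algebra with a nondegenerate invariant symmetric bilinear
form $(\,|\,)$, and let $\KK=[\KK,\KK]$ be a perfect ideal of $\EE$. Then every
$\chi\in\cent(\KK)$ commutes with the adjoint action of $\EE$ on $\KK$.
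\end{lem}

\begin{proof}
For $x,y,z\in\KK$ we have
\[
(\chi[x,y]\,|\,z)=(x\,|\,[\chi y,z])=(x\,|\,[y,\chi z])=([x,y]\,|\,\chi z),
\]
so $\chi$ is symmetric on $\KK=[\KK,\KK]$. Hence, for $e\in\EE$,
\begin{equation}\label{key}
([e,\chi x]\,|\,y)=(e\,|\,[\chi x,y])=(e\,|\,[x,\chi y])
=([e,x]\,|\,\chi y)=(\chi[e,x]\,|\,y).
\end{equation}
Thus $\delta=[\ad e,\chi]\in\End_\F(\KK)$ satisfies $(\delta\KK\,|\,\KK)=0$.
Since $\ad e$ normalizes $\ad\KK$, it normalizes the centralizer $\cent(\KK)$
of $\ad\KK$, and so $\delta\in\cent(\KK)$. It follows that
$(\delta[x,y]\,|\,f)=(\delta x\,|\,[y,f])=0$ for all $f\in\EE$. By
nondegeneracy, $\delta$ vanishes on $[\KK,\KK]=\KK$.
\end{proof}

\begin{rem}
The symmetry of $\chi$ is \cite[Lem.~2.1(f)]{BN}. Equation \eqref{key} is a
grading-free form of a calculation made with degree derivations, in an explicit
central extension, in the proof of \cite[Prop.~4.11]{BN}. Performing it in
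$\EE$ itself is what makes a model of $\KK$ unnecessary.
\end{rem}

\subsection{Lie algebras with a semisimple subalgebra}

\begin{lem}\label{ext}
Let $\g$ be a finite-dimensional split semisimple subalgebra of a Lie algebra
$\LL$. Suppose that $\LL=M\oplus D=M+[M,M]$, where $[\g,D]=0$ and $M$ is a sum
of finite-dimensional irreducible $\g$-modules of dimension at least $3$. If
$\Psi\in\End_\g(\LL)$ satisfies $\Psi[x,y]=[x,\Psi y]$ for all $x,y\in M$, then
$\Psi\in\cent(\LL)$.
\end{lem}

\begin{proof}
Let $Y,Z\subseteq M$ be irreducible submodules, let $y\in Y$ and $z\in Z$, and
write $[y,z]=m+d$ with $m\in M$ and $d\in D$. As $\g$ annihilates $d$ and
$\Psi d$, the space
\[
N=\{x\in M\mid \Psi[x,d]=[x,\Psi d]\}
\]
is a $\g$-submodule. We claim that it contains every irreducible submodule $X$
of $M$.

By Schur's Lemma, the trivial module occurs at most once in $X\ot Y$ and at
most once in $X\ot Z$. So each of the requirements $[x,y]\in M$ and
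$[x,z]\in M$ imposes at most one linear condition on $x\in X$. Since
$\dim X\ge3$, some $x\ne0$ meets both. For this $x$, the hypothesis gives
\begin{align*}
\Psi[x,[y,z]]&=\Psi[[x,y],z]+\Psi[y,[x,z]]\\
&=[[x,y],\Psi z]+[y,[x,\Psi z]]=[x,[y,\Psi z]]=[x,\Psi[y,z]].
\end{align*}
Subtracting $\Psi[x,m]=[x,\Psi m]$ shows that $x\in N$. Hence $X\subseteq N$,
as claimed.

Thus $N=M$. The elements $d$ considered above span $D$, because $\LL=M+[M,M]$.
So $\Psi$ commutes on all of $\LL$ with $\ad x$ for $x\in M$, and $M$ generates
$\LL$.
\end{proof}

\section{Centroids of tame EALAs and their cores}

An EALA $\EE$, in the sense of \cite[Ch.~I]{AABGP} over $\mathbb C$ or of
\cite{N2} over $\F$, has a nondegenerate invariant symmetric bilinear form
$(\,|\,)$ and a root space decomposition $\EE=\bigoplus_{\al\in\HH^*}\EE_\al$
relative to a finite-dimensional subalgebra $\HH=\EE_0$. By invariance, the
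form pairs $\EE_\al$ nondegenerately with $\EE_{-\al}$. Define $t_\al\in\HH$ by
$(t_\al\,|\,h)=\al(h)$ for $h\in\HH$, and put $(\al\,|\,\be)=\be(t_\al)$.
Pairing both sides with $\HH$ shows that
\begin{equation}\label{tal}
[x,y]=(x\,|\,y)\,t_\al\qquad(x\in\EE_\al,\ y\in\EE_{-\al}).
\end{equation}
Let $R^\times\neq\emptyset$ be the set of roots $\al$ with $(\al\,|\,\al)\ne0$.
Of the remaining axioms we need only the following two.
\begin{itemize}
\item[(i)] For $\al\in R^\times$ and $x\in\EE_\al$, the map $\ad x$ is locally
nilpotent.
\item[(ii)] $R^\times$ is not a union of two nonempty orthogonal subsets.
\end{itemize}
The \emph{core} $\KK$ is the ideal generated by the spaces $\EE_\al$ with
$\al\in R^\times$, and $\EE$ is \emph{tame} if the centralizer of $\KK$ in
$\EE$ is the centre $Z(\KK)$. Note that $Z(\KK)$ is a module for $\EE/\KK$.

\begin{thm}[{\cite[Cor.~4.13]{BN}}]\label{eala}
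Let $\KK$ be the core of a tame EALA $\EE$. Put $\DD=\EE/\KK$ and
$\VV(\KK)=\{\psi\in\cent(\EE)\mid\psi(\KK)=0\}$. Then $\cent(\KK)=\F\Id$, and
\[
\cent(\EE)=\F\Id\oplus\,\VV(\KK)\cong\F\Id\oplus\Hom_\DD(\DD,Z(\KK)).
\]
\end{thm}

\begin{proof}
Fix $\al\in R^\times$. An ideal of $\EE$ that contains $\EE_\al$ contains
$t_\al$ by \eqref{tal}, and hence contains $\EE_\be=[t_\al,\EE_\be]$ whenever
$(\al\,|\,\be)\ne0$. Repeating this and using (ii), we see that
\begin{equation}\label{gen}
\text{every ideal of $\EE$ that contains $\EE_\al$ contains $\KK$.}
\end{equation}
In particular $\KK$ is perfect, since
$[\KK,\KK]\supseteq[t_\al,\EE_\al]=\EE_\al$.

Next we recall why $\dim\EE_\al=1$. Choose $e\in\EE_\al$ and $f\in\EE_{-\al}$
with $\al([e,f])=2$. If $\dim\EE_\al>1$, then by \eqref{tal} there is a nonzero
$x_0\in\EE_\al$ with $[f,x_0]=0$. By induction, the elements $x_n=(\ad e)^nx_0$
satisfy $[f,x_n]=-n(n+1)x_{n-1}$. So they are all nonzero, contrary to (i).

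Now let $\chi\in\cent(\KK)$. By Lemma \ref{form}, $\chi$ is an $\EE$-module
map. It therefore preserves the line $\EE_\al$, on which it acts by a scalar
$\xi$, and the kernel of $\chi-\xi\Id$ is an ideal of $\EE$. By \eqref{gen},
$\chi=\xi\Id$.

Finally, every element of $\cent(\EE)$ preserves $\KK=[\KK,\KK]$ and hence acts
on it by a scalar. This gives $\cent(\EE)=\F\Id\oplus\,\VV(\KK)$. If
$\psi\in\VV(\KK)$, then $[\KK,\psi\EE]=\psi[\KK,\EE]=0$, so
$\psi\EE\subseteq Z(\KK)$ by tameness. Thus the elements of $\VV(\KK)$ are
exactly the maps induced by $\EE$-module homomorphisms $\EE/\KK\to Z(\KK)$.
\end{proof}

\begin{rem}
That $\dim\EE_\al=1$ is standard \cite[Ch.~I]{AABGP}, and the use of a
one-dimensional weight space that generates an ideal is taken from
\cite[Prop.~3.1(b)]{BN}. That argument does not apply directly to $\KK$,
because $\HH\cap\KK$ need not separate the roots. Lemma \ref{form} removes this
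obstacle. The proof that $\KK$ is central uses neither tameness nor any axiom
on discreteness or on isotropic roots.
\end{rem}

\section{Centroids of root graded Lie algebras}

\subsection{A general description}\label{gendesc}

Let $\Delta$ be a finite irreducible root system. Let $\g$ be a split
semisimple Lie algebra with split Cartan subalgebra $\h$, whose root system is
$\Delta$ if $\Delta$ is reduced, and is the subsystem B$_r$, C$_r$ or D$_r$ if
$\Delta=\mathrm{BC}_r$. For $\Delta=\mathrm{BC}_1$ we allow only B$_1$. A Lie
algebra $\LL$ containing $\g$ is \emph{$\Delta$-graded} if it is the sum of its
$\h$-weight spaces $\LL_\nu$ for $\nu\in\Delta\cup\{0\}$, and
$\LL_0=\sum_{\nu\in\Delta}[\LL_\nu,\LL_{-\nu}]$.

Having only finitely many weights, $\LL$ is a sum of finite-dimensional
irreducible $\g$-modules. So
\[
\LL=M\oplus D,\qquad M=\bigoplus_k V_k\ot A_k,\qquad [\g,D]=0,
\]
where the $V_k$ are nontrivial, irreducible and pairwise nonisomorphic. Their
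highest weights lie in $\Delta$, so they are self-dual and have dimension at
least $3$. Also $\LL=M+[M,M]$, since $\LL_\nu\subseteq M$ for $\nu\in\Delta$.
Thus Lemma \ref{ext} applies to $\LL$.

Put $\fb=\bigoplus_kA_k$. Choose a nonzero invariant form $(\,|\,)$ on each
$V_k$ and a basis of each space $\Hom_\g(V_k\ot V_l,V_j)$. For
$v\ot\al\in V_k\ot A_k$ and $w\ot\be\in V_l\ot A_l$ we can then expand
\begin{equation}\label{br}
[v\ot\al,w\ot\be]=\sum_\mu \mu(v,w)\ot p_\mu(\al,\be)+(v\,|\,w)\la\al,\be\ra,
\end{equation}
where $\mu$ runs over the chosen bases for all $j$, and the last term is absent
if $k\ne l$. The bilinear maps $p_\mu:A_k\times A_l\to A_j$ and
$\la\,,\ra:A_k\times A_k\to D$ are uniquely determined. We extend them by zero
to $\fb\times\fb$, and note that $D=\la\fb,\fb\ra$.

Call $\psi\in\End_\F(\fb)$ \emph{graded} if it preserves every $A_k$. Say that
$\psi$ \emph{centralizes} a bilinear map $p:\fb\times\fb\to\fb$ if
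$\psi p(\al,\be)=p(\psi\al,\be)=p(\al,\psi\be)$ for all $\al,\be\in\fb$.

\begin{prop}\label{general}
A linear map $\Psi:\LL\to\LL$ lies in $\cent(\LL)$ if and only if there is a
graded $\psi$ which centralizes every $p_\mu$ and satisfies
\begin{equation}\label{Psi}
\Psi(v\ot\al)=v\ot\psi\al,\qquad
\Psi\la\al,\be\ra=\la\psi\al,\be\ra=\la\al,\psi\be\ra .
\end{equation}
\end{prop}

\begin{proof}
Either condition implies $\Psi\in\End_\g(\LL)$, so we may assume this. By
Schur's Lemma, $\Psi D\subseteq D$ and $\Psi(v\ot\al)=v\ot\psi\al$ for a unique
graded $\psi$. By Lemma \ref{ext}, $\Psi\in\cent(\LL)$ if and only if
$\Psi[x,y]=[\Psi x,y]=[x,\Psi y]$ for all $x,y\in M$. Expand these three
expressions by \eqref{br}. The coefficients of $\mu$ agree exactly when $\psi$
centralizes $p_\mu$, and the $D$-components agree exactly when the second part
of \eqref{Psi} holds.
\end{proof}

\subsection{Coordinate algebras}\label{coord}

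Now let $\Delta$ be reduced or of type BC$_r$ with $r\ge3$. The coordinate
algebra collects the maps $p_\mu$ into a single product on $\fb$. We recall it
in the form used in \cite[Secs.~5.1 and 5.2]{BN}, which comes from
\cite{BM,BZ,N1,ABG1,ABG2}. One has
\[
M=(\g\ot A)\oplus(W\ot B)\oplus(V\ot C),
\]
where $C=0$ if $\Delta$ is reduced, and also $B=0$ if $\Delta$ is simply laced.
The space $\fb=A\oplus B\oplus C$ is an algebra with identity $1\in A$, and
$\fa=A\oplus B$ is a subalgebra. Below, $\equiv$ means equality modulo $D$, and
subscripts $A$ and $B$ denote components.

\smallskip
(I) \emph{Types} A$_1$, B$_r$ $(r\ge3)$, D$_r$ $(r\ge4)$, E$_6$, E$_7$, E$_8$,
F$_4$, G$_2$. Here $AA\subseteq A$, $AB\subseteq B$, the elements of $A$
commute with $\fa$, and
\begin{align*}
[x\ot a,y\ot a']&\equiv[x,y]\ot aa',\qquad [x\ot a,u\ot b]=xu\ot ab,\\
[u\ot b,v\ot b']&\equiv\partial(u,v)\ot(bb')_A+(u*v)\ot(bb')_B .
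\end{align*}
The $\g$-module maps $\partial:W\ot W\to\g$ and $*:W\ot W\to W$ are nonzero,
except that in type B$_r$ both $u*v$ and $(bb')_B$ vanish.

\smallskip
(II) \emph{Types} A$_r$ $(r\ge2)$, C$_r$ $(r\ge2)$, BC$_r$ $(r\ge3)$. Here $\g$
is $\mathfrak{sl}(V)$, $\mathfrak{sp}(V)$ or $\mathfrak{so}(V)$. In the last
two cases $W$ is the space of self-adjoint operators of trace $0$, and $\fa$
has an involution $\eta$ equal to $1$ on $A$ and to $-1$ on $B$. Let $x\circ y$
be the trace-free part of $xy+yx$. If each of $x\ot\al$ and $y\ot\be$ lies in
$\g\ot A$ or in $W\ot B$, then
\begin{align*}
[x\ot\al,y\ot\be]&\equiv[x,y]\ot\tfrac12(\al\be+\be\al)
 +(x\circ y)\ot\tfrac12(\al\be-\be\al),\\
[x\ot\al,u\ot c]&=xu\ot\al c,\\
[u\ot c,v\ot c']&\equiv\gamma(u,v)\ot(cc')_A+\sigma(u,v)\ot(cc')_B ,
\end{align*}
with $\g$-module maps $\gamma:V\ot V\to\g$ and $\sigma:V\ot V\to W$. All the
$\g$-module maps that appear here are nonzero, except for $\circ$ on
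$W\times W$ in type C$_2$. In that case $bb'=b'b$ for $b,b'\in B$, by the
convention of \cite{ABG1} (see also \cite[Sec.~2]{BY}). Finally, $C$ is a left
$\fa$-module on which $(c,c')\mapsto cc'\in\fa$ is a hermitian or
skew-hermitian form, and for $\al,\be\in\fa$,
\begin{equation}\label{herm}
\al(\be c)=(\al\be)c,\quad c\al=\al^\eta c,\quad
(\al c)c'=\al(cc'),\quad c(\al c')=(cc')\al^\eta .
\end{equation}

\subsection{The centroid in terms of the coordinate algebra}

The \emph{centre} $Z(\fa)$ is the set of elements that commute and associate
with all elements of $\fa$.

\begin{thm}[{\cite[Thms.~5.15 and 5.18]{BN}}]\label{rg}
Let $\LL$ be graded by a finite reduced root system, or by $\mathrm{BC}_r$ with
$r\ge3$, with coordinate algebra $\fb=\fa\oplus C$ as in Subsection
\ref{coord}. Let $\mathfrak Z_\fa$ be the set of all $z\in Z(\fa)\cap A$ such
that, for arbitrary elements of $\fb$,
\begin{itemize}
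\item[\rm(a)] $\la z\al,\be\ra=\la\al,z\be\ra$, and
\item[\rm(b)] $\sum_t\la z\al_t,\be_t\ra=0$ whenever
$\sum_t\la\al_t,\be_t\ra=0$.
\end{itemize}
Then the formulas
\[
\Psi_z(v\ot\al)=v\ot z\al,\qquad\Psi_z\la\al,\be\ra=\la z\al,\be\ra
\]
define an algebra isomorphism $z\mapsto\Psi_z$ from $\mathfrak Z_\fa$ onto
$\cent(\LL)$.
\end{thm}

\begin{proof}
Two of the $\g$-module maps in (I) or (II) have the same source and target only
in type A$_r$. There they are $[\,,]$ and $\circ$, which are linearly
independent because one is skew and the other symmetric. So we may include the
nonzero displayed maps, and their transposes for the opposite order of the
factors, in the bases used in \eqref{br}. The formulas then express the maps
$p_\mu$ and the product of $\fb$ in terms of each other by three operations:
taking linear combinations, interchanging the arguments, and projecting
arguments or values onto $A$, $B$ or $C$. Each operation preserves the property
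of being centralized by a given graded $\psi$. Hence a graded $\psi$
centralizes every $p_\mu$ if and only if it centralizes the product of $\fb$.

Such a $\psi$ satisfies $\psi\al=z\al=\al z$ with $z=\psi(1)\in A$, and
$z\in Z(\fa)$ because $\psi$ centralizes the product. Conversely, let
$z\in Z(\fa)\cap A$. Multiplication by $z$ is graded: this is clear in (I) and
in type A$_r$, and otherwise it follows from $(z\al)^\eta=z\al^\eta$ and
$zC\subseteq C$. It centralizes the product of $\fa$, and hence that of $\fb$,
since \eqref{herm} gives
\begin{gather*}
z(\al c)=(z\al)c=\al(zc),\qquad z(c\al)=(zc)\al=c(z\al),\\
z(cc')=(zc)c'=c(zc').
\end{gather*}

So the graded maps that centralize every $p_\mu$ are the multiplications by
elements $z\in Z(\fa)\cap A$. As $D=\la\fb,\fb\ra$, a linear map $\Psi$
satisfying \eqref{Psi} exists for such a $z$ if and only if (a) and (b) hold,
and it is then $\Psi_z$. By Proposition \ref{general},
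$\cent(\LL)=\{\Psi_z\mid z\in\mathfrak Z_\fa\}$. Evaluating on $\g\ot1$ shows
that $z\mapsto\Psi_z$ is injective and multiplicative.
\end{proof}

\begin{rems}
(1) The use of Schur's Lemma in Proposition \ref{general} and the passage from
$\psi$ to $\psi(1)$ follow \cite[Lem.~5.1 and Cor.~5.13]{BN}. Expansions like
\eqref{br} go back to Seligman \cite{Se}, and Benkart \cite{B} studied
derivations and invariant forms in the same setting of completely reducible Lie
algebras. The new ingredient is Lemma \ref{ext}. Because of it we never need to
know the brackets $[D,M]$ and $[D,D]$, nor that $\fa$ is associative,
alternative or Jordan.

(2) Condition (a) follows from (b). Indeed, on each $A_k$ we have
$\la\al,\be\ra=\varepsilon\la\be,\al\ra$ with a fixed sign $\varepsilon$.
Applying (b) to this relation gives
$\la z\al,\be\ra=\varepsilon\la z\be,\al\ra=\la\al,z\be\ra$.

(3) Proposition \ref{general} also gives the centroid in cases outside the
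setting of \cite[Sec.~5]{BN}. It applies to every BC$_2$-graded Lie algebra,
and to the BC$_1$-graded ones with $\g$ of type B$_1$. It also applies to every
BC$_3$-graded Lie algebra with $\g$ of type D$_3=\mathrm A_3$, whether or not
its bracket has the form (II) assumed here and in \cite[Sec.~5.2]{BN}. In that
type there is a second invariant product $\g\ot\g\to\g$, and it occurs in
$\mathfrak{sl}_4(R)$ when $R$ is a noncommutative unital associative algebra.
\end{rems}

\begin{thebibliography}{AABGP}

\bibitem[AABGP]{AABGP} B.N.~Allison, S.~Azam, S.~Berman, Y.~Gao and
A.~Pianzola, \emph{Extended Affine Lie Algebras and Their Root Systems},
Mem. Amer. Math. Soc. \textbf{126} (1997), no.~603.

\bibitem[ABG1]{ABG1} B.N.~Allison, G.~Benkart and Y.~Gao, Central extensions of
Lie algebras graded by finite root systems, Math. Ann. \textbf{316} (2000),
499--527.

\bibitem[ABG2]{ABG2} B.N.~Allison, G.~Benkart and Y.~Gao, \emph{Lie Algebras
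Graded by the Root Systems BC$_r$, $r\ge2$}, Mem. Amer. Math. Soc.
\textbf{158} (2002), no.~751.

\bibitem[B]{B} G.~Benkart, Derivations and invariant forms of Lie algebras
graded by finite root systems, Canad. J. Math. \textbf{50} (1998), 225--241.

\bibitem[BN]{BN} G.~Benkart and E.~Neher, The centroid of extended affine and
root graded Lie algebras, J. Pure Appl. Algebra \textbf{205} (2006), 117--145.
Numbering follows arXiv:math/0502561.

\bibitem[BY]{BY} G.~Benkart and Y.~Yoshii, Lie $G$-tori of symplectic type,
arXiv:math/0509183.

\bibitem[BZ]{BZ} G.~Benkart and E.~Zelmanov, Lie algebras graded by finite root
systems and intersection matrix algebras, Invent. Math. \textbf{126} (1996),
1--45.

\bibitem[BM]{BM} S.~Berman and R.V.~Moody, Lie algebras graded by finite root
systems and the intersection matrix algebras of Slodowy, Invent. Math.
\textbf{108} (1992), 323--347.

\bibitem[CNPY]{CNPY} V.~Chernousov, E.~Neher, A.~Pianzola and U.~Yahorau, On
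conjugacy of Cartan subalgebras in extended affine Lie algebras,
arXiv:1602.07759.

\bibitem[N1]{N1} E.~Neher, Lie algebras graded by $3$-graded root systems and
Jordan pairs covered by grids, Amer. J. Math. \textbf{118} (1996), 439--491.

\bibitem[N2]{N2} E.~Neher, Extended affine Lie algebras, C. R. Math. Acad. Sci.
Soc. R. Can. \textbf{26} (2004), 90--96.

\bibitem[Se]{Se} G.B.~Seligman, \emph{Rational Methods in Lie Algebras},
Lecture Notes in Pure and Appl. Math. \textbf{17}, Marcel Dekker, New York,
1976.

\end{thebibliography}
\end{document}
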